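\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[linktocpage]{hyperref}

\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\from}{\colon}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\cov}{\twoheadrightarrow}
\newcommand{\toby}[1]{\xrightarrow{#1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\copr}{\mathrm{copr}}
\DeclareMathOperator{\im}{im}
\newcommand{\ei}[1]{\im^\infty(#1)}
\newcommand{\au}[1]{\widetilde{#1}}
\newcommand{\ax}[1]{\textbf{#1}}
\newcommand{\axs}[1]{\textbf{#1}${}^*$}
\newdir{ >}{{}*!/-10pt/@{>}}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

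\title{A short proof of eventual image duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
An endomorphism $f$ of an object $X$ can be iterated into the past and the
future, giving a doubly infinite diagram. Leinster proved that in a category
with a factorization system of finite type, the limit and colimit of this
diagram exist and agree, and can be computed from the images of the powers of
$f$. We give a short proof of the full theorem. The idea is to show first that
the intersection of the images is a retract of $X$. Both universal properties
then follow by cancellation, just as they do for finite sets.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A self-map $f$ of a finite set $X$ permutes the subset
$L = \bigcap_{n \geq 0} \im(f^n)$. It also permutes the quotient $M$ obtained
by identifying points whose orbits merge, and the composite $L \to X \to M$ is
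a bijection. For an operator on a finite-dimensional vector space, the
corresponding statement is Fitting's lemma. There is a version for
$1$-Lipschitz self-maps of compact metric spaces too.

Leinster found a common generalization (\cite{Lein}, Theorem~4.9). In any
category with a factorization system of \emph{finite type}, one can form the
limit $L$ of the sequence $\cdots \emb \im(f) \emb X$ and the colimit $M$ of
the sequence $X \cov \im(f) \cov \cdots$. His theorem says that $L$ and $M$
are also the limit and colimit of
\begin{equation}
\label{eq:seq}
\cdots \toby{f} X \toby{f} X \toby{f} X \toby{f} \cdots,
\end{equation}
and that $L \to M$ is invertible. Here we give a simpler proof, with the same
hypotheses and conclusions.

For finite sets, it is easy to see why $L$ is the limit of~\eqref{eq:seq}.
Every term of a two-sided orbit lies in $L$, and $f$ is invertible on $L$, so
two-sided orbits correspond to points of $L$. But this argument treats
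$L \to X$ as an inclusion, and the embeddings of a factorization system of
finite type need not be monic (Example~\ref{eg:not-monic}). The original proof
instead builds a family of maps into $L$ from each cone, and compares them at
every level of the sequence of images. Verifying the limit property in this
way takes nine of the thirteen commutative diagrams in that proof. The
invertibility of $L \to M$ is established afterwards.

Our main observation is that the invertibility of $L \to M$ can be proved
without mentioning~\eqref{eq:seq}, and that it makes $L \to X$ \emph{split}
monic. Once that is known, the argument for finite sets works in general.

We recall the definitions (Section~\ref{sec:defns}), then prove two short
lemmas and the theorem (Section~\ref{sec:main}). The only result quoted
without proof is the orthogonality property of a factorization system. In
summary, there are three simplifications:
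\begin{enumerate}
\item
the two universal properties are deduced from the splitting, by cancelling a
monic or an epic;

\item
the images of the powers of $f$ are constructed by repeatedly factorizing and
reversing the factors, so that their compatibility (Lemma~4.2 of~\cite{Lein})
holds by construction;

\item
the projections of a limit of embeddings are shown to be embeddings directly
from orthogonality, replacing Lemmas~4.6 and~4.8 of~\cite{Lein} and their
finiteness hypotheses.
\end{enumerate}

\paragraph*{Related work}

The theorem, its axioms and the terminology are Leinster's. So are the two
applications of the axioms that we retain: the one producing automorphisms of
$L$ and $M$, and the one comparing $L$ with $M$. His is the only earlier proof
known to us. All numbering and comparisons refer to the arXiv version of
October 2022.

The device of factorizing and reversing the factors was used by
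Cline~\cite{Clin} to compute Drazin inverses of matrices, and reversal of
factors is also the basic step in the strong shift equivalence of
Williams~\cite{Will}. Lemma~\ref{lemma:proj} is a standard closure property of
factorization systems (see Section~2 of~\cite{FrKe}); we include its proof for
completeness.

Cockett, Lemay and Srinivasan (\cite{CLS}, Section~5.6) prove eventual image
duality for endomorphisms that have a Drazin inverse whose associated
idempotent splits. This does not cover Leinster's theorem. For example, the
map $x \mapsto x/2$ on the compact metric space $[0, 1]$ has no Drazin
inverse, since the images of its powers never stabilize.

\section{Definitions}
\label{sec:defns}

The definitions in this section are those of~\cite{Lein}. Throughout, $f$ is
an endomorphism of an object $X$ of a category $\C$, and
$\N = \{0, 1, \ldots\}$.

The diagram~\eqref{eq:seq} is indexed by $\Z$. Thus, a cone on it is a family
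of maps $(s_n \from A \to X)_{n \in \Z}$ with $f s_n = s_{n + 1}$ for all $n$.

\begin{defn}
We say that $f$ \demph{has eventual image duality} if~\eqref{eq:seq} has a
limit cone $(\pr_n)_{n \in \Z}$ and a colimit cone $(\copr_n)_{n \in \Z}$ such
that $\copr_0 \circ \pr_0$ is invertible. The two vertices, identified along
this isomorphism, are then called the \demph{eventual image} $\ei{f}$.
\end{defn}

In this situation, put $\iota_f = \pr_0$ and $\pi_f = \copr_0$. The
endomorphism $\au{f}$ of $\ei{f}$ induced by $f$ is characterized by the
equations $\pr_n \au{f} = f \pr_n$, or equivalently by the equations
$\au{f} \copr_n = \copr_n f$ ($n \in \Z$).

A \demph{factorization system} on $\C$ specifies two classes of maps, the
\demph{coverings} ($\cov$) and the \demph{embeddings} ($\emb$). Each class
contains the isomorphisms and is closed under composition, and each map $g$ is
a composite $\cdot \cov \im(g) \emb \cdot$, uniquely up to unique isomorphism.
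We use the following property, which is often made part of the definition
(\cite{FrKe}, Section~2; \cite{AHS}, Section~14).
\begin{quote}
\demph{Orthogonality.} If $ma = be$, where $e$ is a covering and $m$ is an
embedding, then there is exactly one map $d$ with $de = a$ and $md = b$.
\end{quote}
We call $d$ the \demph{diagonal} of the square. Taking $e = m$ and $a$, $b$ to
be identities shows that a map belonging to both classes is invertible.

\begin{defn}
A factorization system has \demph{finite type} if:
\begin{itemize}
\item[\ax{I}]
all embeddings from an object to itself are invertible;

\item[\ax{II}]
limits of sequences $\cdots \emb A_1 \emb A_0$ exist;

\item[\ax{III}]
a map between two such sequences whose components are coverings induces a
covering between their limits;
\end{itemize}
and, dually:
\begin{itemize}
\item[\axs{I}]
all coverings from an object to itself are invertible;

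\item[\axs{II}]
colimits of sequences $A_0 \cov A_1 \cov \cdots$ exist;

\item[\axs{III}]
a map between two such sequences whose components are embeddings induces an
embedding between their colimits.
\end{itemize}
\end{defn}

\begin{example}
\label{eg:not-monic}
These axioms do not force embeddings to be monic. Take the category generated
by maps $a, b \from A \to B$ and $c \from B \to C$ subject to $ca = cb$. Let
every map be an embedding, and let only the identities be coverings. All
endomorphisms are identities, and so are all but finitely many maps in any
sequence, so the six axioms hold. But $c$ is not monic.
\end{example}

\section{Images and the main theorem}
\label{sec:main}

Fix a factorization system on $\C$. For $n \in \N$, write $X_n = \im(f^n)$ and
\[
f^n = \bigl( X \stackrel{p_n}{\cov} X_n \stackrel{i_n}{\emb} X \bigr),
\]
with $X_0 = X$ and $p_0 = i_0 = 1_X$. The canonical maps
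$m_n \from X_{n + 1} \to X_n$ and $e_n \from X_n \to X_{n + 1}$ between
consecutive images are the diagonals determined by
\begin{equation}
\label{eq:canon}
\begin{aligned}
m_n p_{n + 1} &= p_n f, & \qquad i_n m_n &= i_{n + 1}, \\
i_{n + 1} e_n &= f i_n, & \qquad e_n p_n &= p_{n + 1}.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lemma:reverse}
Each $m_n$ is an embedding, each $e_n$ is a covering, and
\begin{equation}
\label{eq:reverse}
m_0 e_0 = f,
\qquad
m_{n + 1} e_{n + 1} = e_n m_n.
\end{equation}
\end{lemma}

\begin{proof}
Images are unique up to isomorphism, so we may construct them as we please.
Use~\eqref{eq:reverse} as a recursive \emph{definition} of coverings
$e_n \from X_n \cov X_{n + 1}$ and embeddings $m_n \from X_{n + 1} \emb X_n$:
factorize $f$, then factorize $e_0 m_0$, and so on. Put
$p_n = e_{n - 1} \cdots e_0$ and $i_n = m_0 \cdots m_{n - 1}$. Repeated use
of~\eqref{eq:reverse} gives
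\[
m_n p_{n + 1} = e_{n - 1} m_{n - 1} p_n = \cdots
= e_{n - 1} \cdots e_0 m_0 e_0 = p_n f,
\]
and dually $i_{n + 1} e_n = f i_n$, so~\eqref{eq:canon} holds. Hence
$i_{n + 1} p_{n + 1} = i_n p_n f$, and by induction, $i_n p_n = f^n$. So $X_n$
is an image of $f^n$, and $m_n$ and $e_n$ are the canonical maps.
\end{proof}

\begin{lemma}
\label{lemma:proj}
Let $(j_n \from L \to A_n)_{n \in \N}$ be a limit cone on a sequence of
embeddings $a_n \from A_{n + 1} \emb A_n$. Then each $j_n$ is an embedding.
Dually, the coprojections of a colimit of a sequence of coverings are
coverings.
\end{lemma}

\begin{proof}
Discarding finitely many terms does not change the limit, so we need only
consider $j_0$. Factorize it as $d_0 q$, with $q \from L \cov J$ and
$d_0 \from J \emb A_0$. Given $d_n$ with $d_n q = j_n$, let $d_{n + 1}$ be the
diagonal of the square $a_n j_{n + 1} = d_n q$. Then
$d_{n + 1} q = j_{n + 1}$ and $a_n d_{n + 1} = d_n$, so the maps $d_n$ form a
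cone, and the induced map $d \from J \to L$ satisfies $dq = 1$. Also $qd = 1$,
both sides being diagonals of the square $d_0 q = d_0 q$. Hence $q$ is
invertible and $j_0$ is an embedding.
\end{proof}

By~\eqref{eq:reverse}, the following two diagrams commute:
\begin{equation}
\label{eq:ladders}
\vcenter{\xymatrix{
\cdots \ar@{ >->}[r] &
X_1 \ar@{ >->}[r]^{m_0} \ar@{->>}[d]^{e_1} &
X_0 \ar@{->>}[d]^{e_0} \\
\cdots \ar@{ >->}[r] &
X_2 \ar@{ >->}[r]_{m_1} &
X_1
}}
\qquad\qquad
\vcenter{\xymatrix{
X_1 \ar@{->>}[r]^{e_1} \ar@{ >->}[d]_{m_0} &
X_2 \ar@{->>}[r] \ar@{ >->}[d]_{m_1} &
\cdots \\
X_0 \ar@{->>}[r]_{e_0} &
X_1 \ar@{->>}[r] &
\cdots
}}
\end{equation}

\begin{thm}[Leinster]
\label{thm:main}
Suppose that the factorization system has finite type. Then every endomorphism
$f \from X \to X$ in $\C$ has eventual image duality. Furthermore:
\begin{enumerate}
\item
$\ei{f}$ is a limit of $\cdots \emb \im(f^2) \emb \im(f) \emb X$ with $0$th
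projection $\iota_f$, and the left-hand diagram of~\eqref{eq:ladders} induces
$\au{f}$ on limits;

\item
$\ei{f}$ is a colimit of $X \cov \im(f) \cov \im(f^2) \cov \cdots$ with $0$th
coprojection $\pi_f$, and the right-hand diagram of~\eqref{eq:ladders} induces
$\au{f}$ on colimits.
\end{enumerate}
\end{thm}

\begin{proof}
By axioms~\ax{II} and~\axs{II}, the sequence $(m_n)$ has a limit
$(j_n \from L \to X_n)_{n \in \N}$ and the sequence $(e_n)$ has a colimit
$(k_n \from X_n \to M)_{n \in \N}$. By Lemma~\ref{lemma:proj}, the $j_n$ are
embeddings and the $k_n$ are coverings. The diagrams~\eqref{eq:ladders} induce
maps $u \from L \to L$ and $v \from M \to M$, determined by
\begin{equation}
\label{eq:uv}
j_{n + 1} u = e_n j_n,
\qquad
v k_{n + 1} = k_n m_n.
\end{equation}
Axiom~\ax{III} makes $u$ a covering, so $u$ is invertible by~\axs{I}. Also,
$j_0 u = m_0 j_1 u = m_0 e_0 j_0 = f j_0$. Dually, $v$ is invertible and
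$v k_0 = k_0 f$.

First we show that $k_0 j_0$ is invertible. Equations~\eqref{eq:uv} say that
the diagrams
\[
\xymatrix{
\cdots \ar@{ >->}[r] &
X_1 \ar@{ >->}[r]^{m_0} \ar@{->>}[d]^{k_1} &
X_0 \ar@{->>}[d]^{k_0} \\
\cdots \ar[r]_v &
M \ar[r]_v &
M
}
\qquad\qquad
\xymatrix{
L \ar[r]^u \ar@{ >->}[d]_{j_0} &
L \ar[r]^u \ar@{ >->}[d]_{j_1} &
\cdots \\
X_0 \ar@{->>}[r]_{e_0} &
X_1 \ar@{->>}[r] &
\cdots
}
\]
commute. On the left, the lower row consists of isomorphisms, so it is a
sequence of embeddings whose limit is $M$, with $0$th projection $1_M$. The
induced map on limits is therefore $k_0 j_0$, which by~\ax{III} is a covering.
Dually, the right-hand diagram and~\axs{III} show that $k_0 j_0$ is an
embedding. Hence it is invertible. In particular, \emph{$j_0$ is monic and
$k_0$ is epic}.

Now we show that $(j_0 u^n)_{n \in \Z}$ is a limit cone on~\eqref{eq:seq}. It
is a cone since $f j_0 = j_0 u$. Take any cone
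$(s_n \from A \to X)_{n \in \Z}$. For each $n$, the maps
$(p_r s_{n - r} \from A \to X_r)_{r \in \N}$ form a cone on the sequence
$(m_r)$, because $m_r p_{r + 1} = p_r f$. Its $0$th component is $s_n$, so
$s_n = j_0 t_n$ for some $t_n \from A \to L$. Then
\[
j_0 t_{n + 1} = f j_0 t_n = j_0 u t_n,
\]
and cancelling $j_0$ gives $t_{n + 1} = u t_n$. So $s_n = j_0 u^n t_0$ for all
$n \in \Z$, and $t_0$ is the only map with this property, again because $j_0$
is monic. Dually, $(v^{-n} k_0)_{n \in \Z}$ is a colimit cone.

The composite $\copr_0 \circ \pr_0$ of these cones is the isomorphism
$k_0 j_0$. Thus, $f$ has eventual image duality, and $\ei{f}$ is both $L$ and
$M$, with $\iota_f = j_0$ and $\pi_f = k_0$. Finally,
$(j_0 u^n) u = f (j_0 u^n)$ for all $n \in \Z$, so $\au{f}$ is $u$ on $L$.
Dually, it is $v$ on $M$.
\end{proof}

\end{document}
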